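\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\s}{{\sf S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\half}{\tfrac12}
\def\RP{{\mathscr {RP}}}

\begin{document}

\title[Atypical characters and spin decomposition numbers]{Atypical characters of $Q(m)$ and decomposition numbers of spin representations of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In odd characteristic $p\geq 2m-1$ we prove a closed formula for a large class of irreducible characters of the supergroup $Q(m)$, of arbitrary degree of atypicality, in terms of irreducible characters of $GL_m$. For fixed $m$ and large $p$ it applies to almost all highest weights in every linkage class. We also express whole columns of the spin decomposition matrices of symmetric groups through decomposition numbers of $GL_m$.
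\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $\widetilde\s_n$ be a double cover of the symmetric group. In characteristic $0$ the irreducible spin supermodules $S(\la)$ of $\widetilde\s_n$ are indexed by the set $\RP_0(n)$ of strict partitions of $n$. In characteristic $p$ the irreducible spin supermodules $D(\mu)$ are indexed by the set $\RP_p(n)$ of restricted $p$-strict partitions of $n$, see \cite{BK1}. We write $h(\la)$ for the number of parts of $\la$ and $h_{p'}(\mu)$ for the number of entries of $\mu$ prime to $p$. Let $a_0(\la),a_p(\mu)\in\{0,1\}$ be the parities of $n-h(\la)$ and $n-h_{p'}(\mu)$.

The multiplicities $[S(\la):D(\mu)]$ have been determined for basic and second basic spin modules \cite{W}, for leading composition factors \cite{BK3}, for blocks of weight $1$ \cite{Mu} and for RoCK blocks of abelian defect \cite{FKM}. Morotti \cite{Mo} identified the possible composition factors when $\la$ has two parts and computed some of their multiplicities. Leclerc and Thibon \cite{LT} conjectured a description by canonical bases, which is false in general, see \cite{F1}.

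By Sergeev duality the column of $D(\mu)$ is governed by the irreducible characters of the supergroup $Q(m)$, where $m=h(\mu)$. In characteristic $0$ these characters are known \cite{P,PS,Br1}. In characteristic $p$ they were found for $m=2$ by Brundan \cite{Br2}. The main difficulty comes from \emph{atypical} highest weights, those having two entries whose sum is divisible by $p$. All but finitely many blocks of $\widetilde\s_n$, as $n$ varies, that contain a partition with $m$ parts are subject both to this phenomenon and to the modular phenomena of $GL_m$, or to the latter alone. In this paper we show that the two can be separated whenever the atypical pairs are not too crowded.

Some notation is needed to state the results. From now on $p\geq 2m-1$, $\ell:=(p-1)/2$ and all congruences are modulo $p$. Let $\ep_1,\ldots,\ep_m$ be the standard basis of $\Z^m$ and $\rho:=(m-1,\ldots,1,0)$. Let $W$ be the group generated by the reflections of $\mathbb{R}^m$ in the hyperplanes $\xi_j-\xi_k\in p\Z$. For strictly decreasing $\nu\in\Z^m$ let $V_0(\nu)$ and $L_0(\nu)$ be the Weyl module and the irreducible module of $GL_m$ with highest weight $\nu-\rho$. Define integers $d_{\xi\nu}$ and $a_{\xi\nu}$ by
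\[d_{\xi\nu}:=[V_0(\xi):L_0(\nu)],\qquad \ch L_0(\nu)\prod_{j<k}(x_j-x_k)=\sum_{\xi\in W\nu}a_{\xi\nu}x^\xi.\]
By the translation principle \cite[II.7]{J}, $d_{w\nu,\nu}$ and $a_{w\nu,\nu}$ depend only on $w\in W$ and on the facet containing $\nu$. Since $p\geq m$, every facet contains an integral point. So these numbers make sense for every strictly decreasing $\nu\in\mathbb{R}^m$.

A weight $\mu\in\Z^m$ is \emph{dominant} if it is weakly decreasing and all repeated entries are divisible by $p$. Dominant weights label the irreducible $Q(m)$-supermodules $L(\mu)$, see \cite{BK2}. For $c\in\mathbb{R}$ let $|c|_p\in[0,p/2]$ be the distance from $c$ to $p\Z$. If $c$ is an integer we call $|c|_p\in\{0,\ldots,\ell\}$ its \emph{site}. A \emph{pairing} of $\mu$ is a set of disjoint pairs $(j,k)$ of indices, with $j<k$, such that
\begin{itemize}[nosep,leftmargin=15pt]
\item for each pair, $\mu_j+\mu_k\equiv0$ and no entry between $\mu_j$ and $\mu_k$ has the same site as $\mu_j$,
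\item no two unpaired entries have sum divisible by $p$.
\end{itemize}
Given a pairing, put
\begin{equation}\label{Enu}
\nu:=\mu+\half\sum_{(j,k)}(\ep_j-\ep_k).
\end{equation}
Each pair $(j,k)$ has the \emph{mark} $|\nu_j|_p=|\nu_k|_p$. If some unpaired entry is divisible by $p$ then $0$ is also a mark. A \emph{hole} is a site in $\{1,\ldots,\ell\}$ which is not the site of an unpaired entry. Let $t_1\leq\ldots\leq t_r$ be the marks. The pairing is \emph{admissible} if $r=0$, or if
\begin{itemize}[nosep,leftmargin=15pt]
\item each interval $(t_s,t_{s+1})$ contains at least two holes,
\item each of the intervals $(0,t_1)$ and $(t_r,p/2)$ is empty or contains a hole.
\end{itemize}
In this case the marks are distinct, none of them is $\half$, and both $\mu$ and $\nu$ are strictly decreasing. For $\xi\in W\nu$ and a mark $t\neq0$ there are exactly two indices $j,k$ with $|\xi_j|_p=|\xi_k|_p=t$. We set $C_t(\xi):=(x_j/x_k)^{1/2}+(x_k/x_j)^{1/2}$ and
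\begin{equation}\label{EB}
B_\nu:=\prod_{j<k}\frac{x_j+x_k}{x_j-x_k}\ \sum_{\xi\in W\nu}\frac{a_{\xi\nu}\,x^\xi}{\prod_{t\neq0}C_t(\xi)}.
\end{equation}

\begin{theor}\label{T1}
Let $\mu$ be a dominant weight with an admissible pairing and let $\nu$ be as in \eqref{Enu}. Then
\[\ch L(\mu)=2^{\lceil h_{p'}(\mu)/2\rceil}B_\nu.\]
\end{theor}

We call an admissible pairing \emph{isolated} if, for each mark $t\neq0$, those of $t\pm\half$ which are at most $\ell$ are holes.

\begin{theor}\label{T2}
Let $\mu\in\RP_p(n)$ have $m$ parts and an isolated pairing, and let $\nu$ be as in \eqref{Enu}. Then for every $\la\in\RP_0(n)$
\[[S(\la):D(\mu)]=2^{(h(\la)-h_{p'}(\mu)+a_0(\la)-a_p(\mu))/2}\sum_\xi d_{\xi\nu}.\]
The sum is over the strictly decreasing $\xi\in W\nu$ from which $\la$ (padded with zeros) is obtained as follows: for each mark $t\neq0$, add $\half$ to one of the two entries with $|\xi_j|_p=t$ and subtract $\half$ from the other.
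\end{theor}

Call a weight \emph{spread} if, whenever two entries have sum divisible by $p$, their site is at least $3$ and differs by at least $3$ from the site of every other entry. If $p>2m$ then a spread dominant weight has exactly one pairing, and this pairing is isolated.

\begin{theor}\label{T3}
Let $p>2m$ and let $\la\in\RP_0(n)$ be spread with $m$ parts. If $D(\mu)$ is a composition factor of the reduction modulo $p$ of $S(\la)$ and $h(\mu)=m$, then $\mu$ has an isolated pairing. So its multiplicity is given by Theorem \ref{T2}.
\end{theor}

A linkage class of $Q(m)$ prescribes the residues of the unpaired entries and the number of pairs, while the sites of the pairs are free. So in every linkage class the proportion of residue vectors which are spread is $1-O(1/p)$, with a constant depending only on $m$. In Theorem \ref{T2} the weight of the block can be of order $m^2$, so that the defect group need not be abelian. The numbers $a_{\xi\nu}$ and $d_{\xi\nu}$ can be computed from $p$-Kazhdan--Lusztig polynomials \cite{RW}, and for $p\gg m$ from Lusztig's formula \cite{AJS} and Steinberg's tensor product theorem.

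For example let $p=11$ and $\mu=(12,10,7,4)$, so that $\nu=\half(25,19,15,7)$. Among the weights $\xi$ with positive entries, $d_{\xi\nu}=1$ for $\xi=\nu$ and $\xi=\half(29,19,15,3)$, and $d_{\xi\nu}=0$ otherwise. Thus $D(\mu)$ occurs once in $S(\la)$ for $\la$ one of
\begin{gather*}
(12,10,7,4),\ (12,10,8,3),\ (13,9,7,4),\ (13,9,8,3),\\
(14,9,8,2),\ (14,10,8,1),\ (15,9,7,2),\ (15,10,7,1),
\end{gather*}
and in no other $S(\la)$.

We do not obtain all irreducible characters, and some hypothesis on the marks is necessary. If $p\geq5$ and $\mu=(1,0,-1)$, then the marks $0$ and $\tfrac32$ are separated by a single hole and $B_\nu=\half\ch L(\mu)+1$.

Formula \eqref{EB} is modelled on the characteristic $0$ formulas of Bernstein--Leites \cite{BL} and Kac--Wakimoto \cite{KW}; see \cite{SZ} for type $Q$. What is new is that the Weyl numerator is replaced by the numerator of a modular irreducible character of $GL_m$, taken at a half-integral weight. Our reflections between linkage classes are of the kind used in \cite{Ke} and \cite{FT}. The argument for typical weights adapts an idea from \cite{Go,FM}. A relation between the canonical bases of types $A^{(1)}$ and $A^{(2)}$ was found in \cite{F2}.

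The functions $B_\nu$ are studied in Section \ref{sB} and typical weights in Section \ref{sT}. Theorem \ref{T1} is proved in Section \ref{s1}, and Theorems \ref{T2} and \ref{T3} in Section \ref{s2}.

\section{Basic lemmas}

For dominant $\la$ let $\chi_\la:=2^{-\lceil h_{p'}(\la)/2\rceil}\ch L(\la)$. This is a symmetric Laurent polynomial with leading term $x^\la$ in the dominance order $\leq$, see \cite{BK2}. Let
\[R:=\prod_{j<k}\frac{1-x_k/x_j}{1+x_k/x_j},\]
expanded as a power series in the $x_k/x_j$ with $j<k$. For $\xi\in\Z^m$ and $1\leq a\leq\ell$ define the \emph{charge}
\[c_a(\xi):=\#\{j\mid\xi_j\equiv a\}-\#\{j\mid\xi_j\equiv-a\}.\]
The \emph{content} of $\xi$ consists of its charges and the sum of its entries. This is equivalent to the notion of content in \cite{BK2}. If $\sum_a|c_a(\xi)|\geq m-1$, then the content determines the multiset of residues of $\xi$, so the weights with this content form the orbit $W\xi$.

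A symmetric Laurent polynomial $g$ is \emph{homogeneous} if all monomials of $gR$ have the same content. If $g=\sum g_\la\chi_\la$, then the \emph{constituents} of $g$ are the $\la$ with $g_\la\neq0$.

\begin{lemma}\label{Llink}
Each $\chi_\la$ is homogeneous. Any homogeneous $g$ is a linear combination of the $\chi_\la$ having the same content as $g$.
\end{lemma}

\begin{proof}
The Verma module of highest weight $\xi$ has character a multiple of $x^\xi R^{-1}$. By the linkage principle \cite[\S8]{BK2}, its composition factors have highest weights with the content of $\xi$. Inverting this triangular system gives the first statement.

Let $x^\la$ be a monomial of $g$ of maximal height $\sum_j(m-j)\la_j$. Then $\la$ is weakly decreasing and $x^\la$ occurs in $gR$. Suppose that $\la_j=\la_{j+1}$ and let $\alpha:=\ep_j-\ep_{j+1}$. An exponent $\xi\geq\la-\alpha$ of $g$ is either $\la-\alpha$ or $\la-\alpha+\alpha'$ with $\alpha'$ a simple root. Unless $\xi=\la$, the transposition $(j,j+1)$ takes $\xi$ to a weight of greater height than $\la$, which is impossible. So $x^{\la-\alpha}$ occurs in $gR$, with coefficient $-2$ times that of $x^\la$. Hence $\la$ and $\la-\alpha$ have the same content, which forces $\la_j\equiv0$. Thus $\la$ is dominant, and we can subtract a multiple of $\chi_\la$ and repeat. This terminates, since only finitely many weakly decreasing weights have a given sum and height below a given bound.
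\end{proof}

The \emph{$i$-signature} of $\xi$ is obtained by reading $\xi_1,\ldots,\xi_m$ in this order. If $1\leq i\leq\ell$, we write $+$ for an entry congruent to $i$ or $-i-1$, and $-$ for an entry congruent to $i+1$ or $-i$. If $i=0$, we write $++$, $+-$ or $--$ for an entry congruent to $-1$, $0$ or $1$ respectively. The \emph{reduced} signature is obtained by repeatedly cancelling adjacent pairs $-+$. Let $\ve_i(\xi)$ be the number of signs $-$ in it. The operator $\tilde e_i$ subtracts $1$ from the entry giving the leftmost uncancelled $-$. The operator $\tilde f_i$ adds $1$ to the entry giving the rightmost uncancelled $+$.

Let $f_ix^\xi:=\sum x^{\xi+\ep_j}$, summed over the entries contributing a $+$. Let $e_ix^\xi:=\sum x^{\xi-\ep_j}$, summed over the entries contributing a $-$. Then $\sum_if_i$ and $\sum_ie_i$ are multiplication by $\sum_jx_j$ and $\sum_jx_j^{-1}$, and different $i$ change the content in different ways. For each $i$, the operators $f_i$ and $e_i$ (with $2e_0$ in place of $e_0$) generate an integrable action of $\mathfrak{sl}_2$. The number of signs $+$ minus the number of signs $-$ depends only on the content, and we denote it by $u_i$. For homogeneous $g$ we define $e_ig$ and $f_ig$ by applying $e_i$ and $f_i$ to $gR$ and dividing by $R$.

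Tensoring with the natural module or its dual and projecting to a given content defines exact biadjoint functors $F_i$ and $E_i$. They act on characters as $2f_i$ and $2e_i$. In particular $e_i$ and $f_i$ preserve non-negative combinations of the $\chi_\la$. We use the branching rule of Kleshchev and Shchigolev \cite{KS}, in the following form: $E_iL(\la)=0$ if $\ve_i(\la)=0$, and otherwise $\tilde e_i\la$ is dominant and $L(\tilde e_i\la)$ is a submodule of $E_iL(\la)$. The corresponding statement holds for $F_i$ and $\tilde f_i$.

\begin{lemma}\label{Lbr}
The following statements hold, as do their analogues for $f_i$.
\begin{enumerate}[label=(\roman*),nosep,leftmargin=22pt]
\item If $r\leq\ve_i(\la)$, then $\la$ is a constituent of $f_i^r\chi_{\tilde e_i^r\la}$.
\item If $r=\ve_i(\la)$, then $e_i^{r+1}\chi_\la=0$ and $e_i^r\chi_\la$ is a positive multiple of $\chi_{\tilde e_i^r\la}$.
\item If $g$ is homogeneous and $e_i^{r+1}g=0$, then every constituent $\la$ of $g$ has $\ve_i(\la)\leq r$. The constituents of $e_i^rg$ are the $\tilde e_i^r\la$ for those $\la$ with $\ve_i(\la)=r$.
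\end{enumerate}
\end{lemma}

\begin{proof}
Put $L':=L(\tilde e_i^r\la)$. By the branching rule and adjunction, $L'$ embeds in $E_i^rL(\la)$ and $L(\la)$ is a quotient of $F_i^rL'$. This gives (i). If $r=\ve_i(\la)$ then $E_iL'=0$. So $e_i^{r+1}f_i^r\ch L'=0$ and $e_i^rf_i^r\ch L'$ is a multiple of $\ch L'$, and (ii) follows by exactness. For (iii), apply (ii) to the constituents with $\ve_i$ maximal and use that $\tilde e_i$ is injective.
\end{proof}

Let $1\leq i\leq\ell$. A weight $\la$ is \emph{$i$-extremal} if its reduced $i$-signature does not contain both signs. In this case $\sigma_i\la$ is obtained by changing all uncancelled signs, using $\tilde e_i$ or $\tilde f_i$. This exchanges $c_i$ and $c_{i+1}$ if $i<\ell$, and changes the sign of $c_\ell$ if $i=\ell$.

A homogeneous $g$ is \emph{$i$-extremal} if $u_i\geq0$ and $e_ig=0$, or if $u_i\leq0$ and $f_ig=0$. We then put $\sigma_ig:=f_i^{u_i}g/u_i!$ or $\sigma_ig:=e_i^{-u_i}g/(-u_i)!$ respectively. The function $\sigma_ig$ is again $i$-extremal and $\sigma_i^2g=g$. By Lemma \ref{Lbr} the constituents $\la$ of $g$ are then $i$-extremal, and the $\sigma_i\la$ are the constituents of $\sigma_ig$.

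\begin{lemma}\label{Lsig}
Let $1\leq i\leq\ell$ and let $\mu$ be dominant and $i$-extremal. If at most one pair of signs cancels in the $i$-signature of $\mu$, then $\sigma_i\chi_\mu=\chi_{\sigma_i\mu}$.
\end{lemma}

\begin{proof}
We know that $\sigma_i\chi_\mu=c\chi_{\sigma_i\mu}$ for some $c$. Since $\sigma_i$ is an involution, we may assume that the uncancelled signs are $-$. If there is no sign $+$, then $x^\mu$ is the only monomial contributing to $x^{\sigma_i\mu}$, so $c=1$.

Otherwise there is exactly one $+$. Number the signs from left to right. Among the weights obtained from $\mu$ by changing signs, let $\xi^s$ have its only $+$ in position $s$ and let $\eta^s$ have its only $-$ in position $s$. Then $\mu=\xi^q$ and $\sigma_i\mu=\eta^{q-1}$ for some $q$. Let $b_s$ be the coefficient of $x^{\xi^s}$ in $\chi_\mu R$. From $f_i\chi_\mu=0$ we get $\sum_sb_s=0$. So the coefficient of $x^{\eta^s}$ in $(\sigma_i\chi_\mu)R$ is $\sum_{s'\neq s}b_{s'}=-b_s$.

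Now $\xi^s>\mu$ for $s>q$, and $\eta^s>\sigma_i\mu$ for $s<q-1$. Hence $b_s=0$ for $s\notin\{q-1,q\}$ and $c=-b_{q-1}=b_q=1$.
\end{proof}

For $\la\in\RP_0(n)$ let $P_\la$ be the Schur $P$-function in the variables $x_1,\ldots,x_m$.

\begin{lemma}\label{Lspin}
Let $\la\in\RP_0(n)$ and $\mu\in\RP_p(n)$ with $h(\mu)\leq m$. If $b_{\la\mu}$ is the coefficient of $\chi_\mu$ in $P_\la$, then
\[[S(\la):D(\mu)]=2^{(h(\la)-h_{p'}(\mu)+a_0(\la)-a_p(\mu))/2}\,b_{\la\mu}.\]
\end{lemma}

\begin{proof}
In characteristic $0$ the irreducible polynomial module of highest weight $\la$ has character $2^{\lceil h(\la)/2\rceil}P_\la$, see \cite{Se}. So its reduction modulo $p$ contains $L(\mu)$ with multiplicity $2^{\lceil h(\la)/2\rceil-\lceil h_{p'}(\mu)/2\rceil}b_{\la\mu}$. This multiplicity does not depend on $m\geq h(\mu)$, and by the Schur functor it is the corresponding decomposition number of the Sergeev superalgebra \cite[\S10]{BK1}.

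That superalgebra is the tensor product of the spin part of the group algebra of $\widetilde\s_n$ with a Clifford superalgebra on $n$ generators. Removing the Clifford factor does not change decomposition numbers if $n$ is even. It multiplies them by $2^{a_0(\la)-a_p(\mu)}$ if $n$ is odd. In both cases we get the stated formula.
\end{proof}

\section{The functions $B_\nu$}\label{sB}

Call a strictly decreasing $\nu\in(\half\Z)^m$ a \emph{parameter} if
\begin{itemize}[nosep,leftmargin=15pt]
\item no two integral entries have sum divisible by $p$,
\item the remaining entries split into pairs with sum divisible by $p$, and the marks $|\nu_j|_p$ of these pairs are distinct and different from $\half$.
\end{itemize}
For an admissible pairing the weight \eqref{Enu} is a parameter, and \eqref{EB} defines $B_\nu$ for every parameter. Signatures, charges and holes of a parameter refer to its integral entries only.

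\begin{lemma}\label{LB1}
If $\nu$ is a parameter then $B_\nu$ is a homogeneous symmetric Laurent polynomial, with the same charges as $\nu$.
\end{lemma}

\begin{proof}
The sum in \eqref{EB} is antisymmetric, and it becomes a Laurent polynomial after multiplication by $\prod_{j<k}(x_j+x_k)$. So $B_\nu$ is a symmetric Laurent polynomial. If $j<k$ are the indices belonging to the mark $t$ in $\xi$, then
\[x^\xi/C_t(\xi)=\sum_{s\geq0}(-1)^sx^{\xi-(s+1/2)(\ep_j-\ep_k)}.\]
In each term the $j$-th and $k$-th entries are integers with sum divisible by $p$, so they contribute nothing to the charges.
\end{proof}

\begin{lemma}\label{LB2}
Let $\nu$ be a parameter.
\begin{enumerate}[label=(\roman*),nosep,leftmargin=22pt]
\item Suppose that $i\geq1$, that $i+\half$ is not a mark, and that all signs in the $i$-signature of $\nu$ are equal. Let $\nu'$ be obtained by changing all these signs. Then $B_\nu$ is $i$-extremal and $\sigma_iB_\nu=B_{\nu'}$.
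\item Suppose that $i+\half$ is the mark of the pair $(j,k)$ and that the $i$-signature of $\nu$ is empty. Let $\nu':=\nu-\half(\ep_j+\ep_k)$. Then $e_iB_\nu=B_{\nu'}$ and $e_i^2B_\nu=0$.
\item Suppose that $1$ is a hole. If no entry is divisible by $p$, then $e_0B_\nu=0$. If $\nu_k\equiv0$ and $\nu':=\nu-\ep_k$, then $e_0B_\nu=B_{\nu'}$ and $e_0^2B_\nu=0$.
\end{enumerate}
In each case $\nu'$ is a parameter in the same facet as $\nu$.
\end{lemma}

\begin{proof}
For a pair $(j,k)$ of $\xi$ with mark $t$ we have
\[x_j^{\pm1}+x_k^{\pm1}=(x_jx_k)^{\pm1/2}\,C_t(\xi).\]
So multiplying $x^\xi/\prod_tC_t(\xi)$ by $\sum_jx_j^{-1}$ gives two kinds of terms. For each integral entry there is a term in which this entry is lowered by $1$. For each pair there is a term in which both of its entries are lowered by $\half$ and its denominator is removed.

All monomials in the expansion of any one of these terms have the same content. The terms belonging to $e_i$ are those of the integral entries with sign $-$, and that of the pair with mark $i+\half$ if there is one. The same holds for $f_i$, with entries raised instead of lowered.

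In each of the three cases, move the relevant entries simultaneously and continuously from $\nu$ to $\nu'$. By assumption their residues never meet the residue of an entry which stays fixed. So $\nu$ and $\nu'$ lie in the same facet and $a_{w\nu,\nu}=a_{w\nu',\nu'}$ for $w\in W$. Moreover the same operation takes $w\nu$ to $w\nu'$. The formulas follow by applying the description of $e_i$ and $f_i$ term by term.
\end{proof}

\section{Typical weights}\label{sT}

\begin{lemma}\label{Ltyp}
Let $\mu$ be dominant. Suppose that no entry and no sum of two entries of $\mu$ is divisible by $p$. Then $\chi_\mu=B_\mu$.
\end{lemma}

\begin{proof}
Suppose that some charge is negative, and let $a$ be maximal with $c_a(\mu)<0$. Then the $a$-signature of $\mu$ consists of signs $-$. By Lemmas \ref{Lsig} and \ref{LB2}(i) we may replace $\mu$ by $\sigma_a\mu$. This moves the negative charge to the site $a+1$ if $a<\ell$, and makes it positive if $a=\ell$. After finitely many steps we may assume that $\mu_j\equiv\bar\mu_j\in\{1,\ldots,\ell\}$ for all $j$.

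Let $\beta$ be a permutation of $\rho$ such that $\beta_j>\beta_k$ whenever $\bar\mu_j>\bar\mu_k$. For $0<s\leq1$ the entries of $\bar\mu+s\beta$ are distinct and differ by at most $\ell+m-2<p$. So $\mu+\beta$ lies in an alcove whose closure contains $\mu$.

The Weyl module $Y$ of $GL_m$ with highest weight $\rho$ is irreducible, because $p\geq2m-1$. Its character is $y:=\prod_{j<k}(x_j+x_k)$. Let $T$ be the translation functor from the linkage class $W\mu$ to $W(\mu+\beta)$, and let $T'$ be the translation functor in the opposite direction. They are given by tensoring with $Y$ and $Y^*$ respectively and projecting. By \cite[II.7.11--7.15]{J}, $T'T$ acts on characters as a positive scalar, and every $L_0(\la)$ with $\la\in W\mu$ has the form $T'N$ for some module $N$.

The dominant weights with the content of $\mu$ are the strictly decreasing $\la\in W\mu$. For these $B_\la=y\ch L_0(\la)$. By Lemma \ref{Llink} the $B_\la$ and the $\chi_\la$ are related by a unitriangular matrix. We show that this matrix and its inverse are both non-negative, which forces it to be the identity.

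Write $\chi_\la=y\theta$, where $\theta$ is a combination of the $\ch L_0(\kappa)$ with $\kappa\in W\mu$. Restrict $L(\la)$ to $GL_m$ and project to the class $W(\mu+\beta)$. This shows that $T\theta$ is a non-negative combination of irreducible characters. Then so is $T'T\theta$, and hence so is $\theta$. Thus $\chi_\la$ is a non-negative combination of the $B_\kappa$.

Conversely let $L_0(\la)=T'N$. The $Q(m)$-supermodule induced from $N$ has character
\[\prod_{j,k}(1+x_j/x_k)\,\ch N=2^m\,y\,\ch(Y^*\otimes N).\]
Its component with the content of $\mu$ is $2^my\ch T'N=2^mB_\la$. So $B_\la$ is a non-negative combination of the $\chi_\kappa$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s1}

Unwanted constituents of $B_\nu$ will be excluded by moving a hole through all the sites and applying the next lemma.

\begin{lemma}\label{Lsweep}
Let $\la^1,\ldots,\la^\ell$ be weights such that $\la^a$ is $a$-extremal and $c_a(\la^a)=0$ for all $a$. Suppose that $\la^{a+1}=\sigma_a\la^a$ for $a<\ell$ and that $\ve_0(\la^1)=0$. Then $\sum_a|c_a(\la^\ell)|=m$.
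\end{lemma}

\begin{proof}
Call an entry at a site $a\geq1$ positive if it is congruent to $a$, and negative otherwise. We show by induction on $a$ that one of the following holds:
\begin{enumerate}[label=(\alph*),nosep,leftmargin=22pt]
\item $\la^a$ has an entry at site $a$, and the first such entry is positive;
\item $\la^a$ has no entries at the sites $0$ and $a$, and no site smaller than $a$ has both positive and negative entries.
\end{enumerate}
The reduced $0$-signature of $\la^1$ is empty. So the first entry at site $0$ or $1$, if there is one, is congruent to $1$. This settles the case $a=1$.

Now let $a<\ell$. The entries of $\la^{a+1}$ at site $a+1$ come from the cancelled entries of $\la^a$ at site $a+1$ and the uncancelled entries of $\la^a$ at site $a$. Applying $\sigma_a$ does not change whether an entry is positive.

Suppose that $\la^a$ has entries at site $a$. The first of them, say with index $k$, is positive and so has sign $+$. If it is uncancelled then it moves to site $a+1$. If it is cancelled then its partner is an earlier entry with sign $-$, which must be a positive entry at site $a+1$. In both cases $\la^{a+1}$ has a positive entry at site $a+1$ with index at most $k$.

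Consider a negative entry of $\la^{a+1}$ at site $a+1$, with index $j$. If it comes from site $a$, then $j>k$. Otherwise it has sign $+$ in $\la^a$ and is cancelled by an earlier entry. This partner is either a positive entry at site $a+1$, which stays there, or a negative entry at site $a$, in which case again $j>k$. So the entry with index $j$ is preceded by a positive entry of $\la^{a+1}$ at site $a+1$.

Hence (a) holds for $a+1$, unless $\la^{a+1}$ has no entry at site $a+1$. In that case $\la^a$ has no entry at site $a$ and no signs are cancelled. Since $\la^a$ is $a$-extremal, its entries at site $a+1$ are then all congruent. So (b) holds for $a$ and for $a+1$.

Finally the reduced $\ell$-signature of $\la^\ell$ is empty, so the $\ell$-signature cannot start with $+$. Thus (b) holds for $a=\ell$, and the lemma follows.
\end{proof}

We now prove that $\chi_\mu=B_\nu$ by induction on the number of marks. If there are no marks this is Lemma \ref{Ltyp}, so assume that there is at least one.

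The sites \emph{adjacent} to a mark $t\neq0$ are those of $t\pm\half$ which are at most $\ell$. The site adjacent to the mark $0$ is $1$. A pair of $\mu$ lies at a site adjacent to its mark. For $i\geq1$, a pair which contributes to the $i$-signature of $\mu$ gives the signs $+,-$ in this order if its mark is $i+\half$, and $-,+$ otherwise.

\medskip
{\bf Step 1:} \emph{We may assume that all sites adjacent to marks are holes.}

Suppose that a site adjacent to the mark $t$ is not a hole. Let $b$ be the nearest hole on that side of $t$, let $b'$ be the neighbour of $b$ in the direction of $t$, and put $i:=\min\{b,b'\}$. By admissibility there is no mark between $t$ and $b$, and $b$ is not adjacent to any other mark. So $i+\half$ is not a mark and $\mu$ has no entry at site $b$.

At site $b'$ there are unpaired entries, which are all congruent, and possibly the pair with mark $t$. By the definition of a pairing, such a pair gives two adjacent signs $-+$ in the $i$-signature. Thus $\mu$ is $i$-extremal, and $\sigma_i$ moves exactly the unpaired entries from site $b'$ to site $b$.

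The same pairs form an admissible pairing of $\sigma_i\mu$. It has the same marks, and its parameter is the weight $\nu'$ of Lemma \ref{LB2}(i). By Lemmas \ref{Lsig} and \ref{LB2}(i), it is enough to prove the theorem for $\sigma_i\mu$. The hole has moved closer to $t$, and the holes nearest to the other marks have not moved. So finitely many such steps suffice.

\medskip
{\bf Step 2:} \emph{Let $t$ be a mark and $i:=\lfloor t\rfloor$. Then $\chi_\mu$ has coefficient $1$ in $B_\nu$, and every other constituent $\la$ of $B_\nu$ has $\ve_i(\la)=0$.}

The $i$-signature of $\mu$ is $+-$. It comes from the pair $(j,k)$ with mark $t$ if $t\neq0$, and from the entry $\mu_k\equiv0$ if $t=0$. So $\ve_i(\mu)=1$ and $\mu':=\tilde e_i\mu=\mu-\ep_k$.

The only monomials which can contribute to $x^{\mu'}$ under $e_i$ are $x^\mu$ and, if $t\neq0$, also $x^{\mu+\ep_j-\ep_k}$. The latter does not occur in $\chi_\mu R$. So by Lemma \ref{Lbr}(ii)
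\begin{equation}\label{Eei}
e_i\chi_\mu=\chi_{\mu'}.
\end{equation}

The remaining pairs form a pairing of $\mu'$. It has lost the mark $t$ and only the holes adjacent to $t$, so it is admissible. Its parameter is the weight $\nu'$ of Lemma \ref{LB2}(ii) or (iii). By that lemma and by induction, $e_iB_\nu=B_{\nu'}=\chi_{\mu'}$ and $e_i^2B_\nu=0$. The claim now follows from Lemma \ref{Lbr}(iii) and \eqref{Eei}.

\medskip
{\bf Step 3:} \emph{There is no constituent $\la\neq\mu$ of $B_\nu$.}

Suppose that $\la$ is one, and let $b$ be the smallest hole. For $1\leq a\leq\ell$ we construct a parameter $\nu^a$, having a hole at $a$ and the same marks as $\nu$, and a constituent $\la^a$ of $B_{\nu^a}$. We start with $\nu^b:=\nu$ and $\la^b:=\la$.

For $a=b-1,\ldots,1$ in turn, $a+\half$ is not a mark and $a+1$ is a hole of $\nu^{a+1}$. So Lemma \ref{LB2}(i) shows that $B_{\nu^{a+1}}$ is $a$-extremal. We define $\nu^a$ by $B_{\nu^a}=\sigma_aB_{\nu^{a+1}}$, as in that lemma, and put $\la^a:=\sigma_a\la^{a+1}$. Then $\la^a$ is $a$-extremal.

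For $a=b,\ldots,\ell$ in turn there are two cases.
\begin{itemize}[nosep,leftmargin=15pt]
\item If $a+\half$ is not a mark, then $B_{\nu^a}$ is $a$-extremal by Lemma \ref{LB2}(i), and hence so is $\la^a$. If $a<\ell$, we apply $\sigma_a$ to get $\nu^{a+1}$ and $\la^{a+1}$.
\item If $a+\half$ is a mark, then the sites adjacent to it are holes of $\nu$. So if $a>b$, the step from $\la^{a-1}$ to $\la^a$ took place between two sites of charge $0$ and changed nothing. The earlier steps only affected sites smaller than $a$. Hence $\la^a$ and $\la$ have the same $a$-signature, and by Step 2 the reduced $a$-signature is empty. Thus $\la^a$ is $a$-extremal. If $a<\ell$, we put $\nu^{a+1}:=\nu^a$ and $\la^{a+1}:=\sigma_a\la^a=\la^a$.
\end{itemize}

If $0$ is a mark, then $b=1$ and $\ve_0(\la^1)=0$ by Step 2. Otherwise $e_0B_{\nu^1}=0$ by Lemma \ref{LB2}(iii), and again $\ve_0(\la^1)=0$.

Lemma \ref{Lsweep} now gives $\sum_a|c_a(\la^\ell)|=m$. But the charges of $\la^\ell$ are a permutation of those of $\mu$, and $\sum_a|c_a(\mu)|<m$ because there is a mark. This contradiction proves the theorem. \qed

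\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{s2}

If $h(\la)>m$ then $P_\la=0$. Otherwise let $z:=m-h(\la)$. By \cite[III.2, III.8]{Mac}
\begin{equation}\label{EP}
P_\la R=\frac1{z!}\sum_{w\in\s_m}\sgn(w)\,w\big(x^\la R'\big),\qquad R':=\prod_{m-z<j<k\leq m}\frac{x_j-x_k}{x_j+x_k}.
\end{equation}
Note that $R'=1$ if $z\leq1$.

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{Lspin} we have to show that $b_{\la\mu}=\sum_\xi d_{\xi\nu}$. Let $I$ be the set of $i$ such that $i+\half$ is a mark. The sets of sites adjacent to different marks are disjoint. So the operators $e_i$ with $i\in I$ commute, and none of them affects the signatures belonging to the others.

Let $\Phi:=\prod_{i\in I}e_i$ and $\mu^0:=\prod_{i\in I}\tilde e_i\,\mu$. The proof of \eqref{Eei} gives $\Phi\chi_\mu=\chi_{\mu^0}$. By Lemma \ref{LB2}(ii), $\mu^0$ is obtained from $\nu$ by subtracting $\half$ from every non-integral entry, and it lies in the same facet as $\nu$. The empty pairing of $\mu^0$ is admissible, and the weights with the content of $\mu^0$ form the orbit $W\mu^0$.

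We claim that $\mu^0$ is not a constituent of $\Phi\chi_\kappa$ for any dominant $\kappa\neq\mu$. We may assume that $\kappa$ has the content of $\mu$ and that $\ve_i(\kappa)\geq1$ for all $i\in I$.

Suppose first that $\ve_i(\kappa)\geq2$ for some $i\in I$, and put $g:=f_i^2\chi_{\tilde e_i^2\kappa}$. Since $u_i=4$ for $\tilde e_i^2\kappa$, every monomial of $(\Phi g)R$ has at least four entries at the sites adjacent to $i+\half$. The weights in $W\mu^0$ have only two such entries, so $\Phi g=0$. By Lemma \ref{Lbr}(i) and positivity, $\Phi\chi_\kappa=0$.

If instead $\ve_i(\kappa)=1$ for all $i\in I$, then Lemma \ref{Lbr}(ii) shows that the only constituent of $\Phi\chi_\kappa$ is $\prod_{i\in I}\tilde e_i\,\kappa$. This is different from $\mu^0$, and the claim is proved.

It follows that $b_{\la\mu}$ is the coefficient of $\chi_{\mu^0}$ in $\Phi P_\la$. We may assume that $h(\la)\leq m$.

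Suppose that $z\geq2$. The series $R'$ is the series $\chi_0R$ for the trivial module of $Q(z)$. Its monomials have all charges $0$, and it is killed by $e_i$ for $i\geq1$. So by \eqref{EP} every monomial of $(\Phi P_\la)R$ satisfies $\sum_a|c_a|\leq m-2$. Hence none of them lies in $W\mu^0$, and $b_{\la\mu}=0$. The sum in the theorem is empty in this case, since any weight obtained from $\xi\in W\nu$ as described there has at most one entry divisible by $p$.

Suppose that $z\leq1$. By \eqref{EP}, $\Phi P_\la$ is the sum of the functions $y\ch V_0(\eta)$, with $y$ as in Section \ref{sT}. Here $\eta$ runs over the strictly decreasing weights obtained from $\la$ by lowering, for each $i\in I$, one entry with sign $-$ in the $i$-signature. For $\eta\in W\mu^0$, Theorem \ref{T1} gives
\[y\ch V_0(\eta)=\sum_\kappa d_{\eta\kappa}B_\kappa=\sum_\kappa d_{\eta\kappa}\chi_\kappa.\]
Write $\eta=w\mu^0$ and $\xi:=w\nu$. Then $\xi$ is strictly decreasing if and only if $\eta$ is, and $d_{\eta\mu^0}=d_{\xi\nu}$. Moreover $\eta$ arises from $\la$ as above exactly when $\la$ arises from $\xi$ as in the theorem. This gives the required value of $b_{\la\mu}$.
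\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\xi$ run over the weights $\la+\half\sum\pm(\ep_j-\ep_k)$, where the sum is over the pairs of $\la$ and the signs are arbitrary. Then
\[x^\la=\sum_\xi\frac{x^\xi}{\prod_tC_t(\xi)}.\]
Each $\xi$ is weakly decreasing. If two of its entries are equal, then they form a pair, and the term of $\xi$ vanishes on antisymmetrizing. If $\xi$ is strictly decreasing, then it is a parameter and
\[\sum_{w\in\s_m}\sgn(w)x^{w\xi}=\sum_\nu d_{\xi\nu}\sum_{\eta\in W\nu}a_{\eta\nu}x^\eta.\]
Dividing each monomial $x^\eta$ by $\prod_tC_t(\eta)$ and using \eqref{EP}, we obtain
\[P_\la=\sum_\xi\sum_\nu d_{\xi\nu}B_\nu,\]
where $\xi$ is strictly decreasing and $\nu$ runs over the strictly decreasing elements of $W\xi$.

Fix such a $\nu$ and put $\mu:=\nu-\half\sum(\ep_j-\ep_k)$, summed over the pairs $j<k$ of $\nu$. The marks of the pairs of $\nu$ are adjacent to the sites of the pairs of $\la$. Since $\la$ is spread and $p>2m$, the weight $\mu$ is strictly decreasing and these pairs form an isolated pairing of $\mu$. By Theorem \ref{T1}, $B_\nu=\chi_\mu$. So every constituent of $P_\la$ has an isolated pairing, and the theorem follows from Lemma \ref{Lspin}.
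\end{proof}

\end{document}
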